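# Hamiltonian equations and the hard-edge limit for Cauchy–Laguerre and Bures–Hall gap probabilities

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

Let $\Delta$ denote the Vandermonde product. For $a,b,a+b>-1$, the Cauchy–Laguerre model has density on $(0,\infty)^{2n}$ proportional to
$$\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,j}(x_i+y_j)}\prod_{i=1}^n x_i^ay_i^be^{-x_i-y_i}.$$
For $a>-1$, the Bures–Hall ensemble has density on $(0,\infty)^m$ proportional to
$$\prod_{i<j}\frac{(x_i-x_j)^2}{x_i+x_j}\prod_{i=1}^m x_i^ae^{-x_i}.$$
The numbers $\rho_i=x_i/\sum_k x_k$ are the eigenvalues of a Bures–Hall density matrix. The Bures measure itself is $a=-1/2$.

Let $f$ be a step function on $\mathbb R\setminus\{0\}$ with jumps at $s_1,\dots,s_N$. Its values are fixed, and $s$ ranges over a *chamber*, on which the signs and order of the $s_j$ are fixed. Call $f$ *admissible* if $f\ge0$ and $f$ vanishes identically on neither half-line. For the two models put
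$$Z_n^{a,b}=\mathbb E\prod_i f(x_i)f(-y_i),\qquad \mathcal B_m^a=\mathbb E\prod_i f(x_i).$$
These include all gap probabilities for finite unions of intervals. Forrester and Kieburg [FK] proved that, for even $f$,
$$(\mathcal B_m^a)^2=Z_m^{a,a+1}.\tag{1}$$

### Previous results

The best description I know of the joint gap probability is that of Witte and Wei [WW]. They allow one jump on each half-line. At finite $n$ they obtain a closed differential system in 23 unknowns with eight constraints, and reach the Bures–Hall ensemble through (1). They give no Hamiltonian form and take no large-$n$ limit.

The limiting hard-edge kernels were found in [BGS3]. When only one species is observed, the limit is a Meijer-G process. For such processes Hamiltonian equations are known [St, WF, MF], as are large gap asymptotics [CGS, CLM]. These results do not cover (1), which involves both species.

### What is new

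- For any number $N$ of jumps, $Z_n^{a,b}$ is the tau function of an explicit polynomial Hamiltonian system in $4N$ unknowns, with no constraints. In the setting of [WW] there are **8** unknowns.
- For the Bures–Hall gap probabilities of [WW] there are **4** unknowns.
- Both descriptions pass to the hard-edge limit. This gives the limit law of the smallest eigenvalue of a Bures–Hall density matrix for every $a>-1$.
- For the Bures measure, the law of $x_{\min}$ is a product of two Painlevé V tau functions. We find the tail of its limit, including the constant.

### The Hamiltonian system

Fix parameters $\theta_1,\theta_3,\epsilon$. For $3\times3$ matrices $R_1,\dots,R_N$ put $S=\sum_jR_j$ and
$$u=\begin{pmatrix}0\\ \epsilon\\1\end{pmatrix},\quad v=\begin{pmatrix}1\\-\epsilon\\0\end{pmatrix},\quad
V=\begin{pmatrix}\theta_1+S_{11}&1-\epsilon S_{11}&0\\S_{21}&S_{22}&1+\epsilon S_{33}\\S_{31}&S_{32}&\theta_3+S_{33}\end{pmatrix},$$
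$$H_j=-t_j\,v^TR_ju+\operatorname{tr}(R_jV)+\sum_{i\ne j}\frac{t_i}{t_j-t_i}\operatorname{tr}(R_iR_j).\tag{2}$$
Write $\vartheta_j=t_j\,\partial/\partial t_j$, and define gradients by $dH=\sum_i\operatorname{tr}(\nabla_iH\,dR_i)$. The system is
$$\vartheta_jR_i=[\nabla_iH_j,R_i],\qquad 1\le i,j\le N.\tag{3}$$

On traceless matrices of rank one, (3) is a canonical Hamiltonian system. Indeed, write
$$R=\mathbf q\mathbf p^T,\qquad \mathbf q=(1,q_1,q_2)^T,\qquad \mathbf p=(-q_1p_1-q_2p_2,\ p_1,\ p_2)^T.\tag{4}$$
Put $X=\nabla H$ and $\lambda=(X\mathbf q)_1$. The equations $\dot q_k=\partial H/\partial p_k$, $\dot p_k=-\partial H/\partial q_k$ say that $\dot{\mathbf q}=(X-\lambda)\mathbf q$ and $\dot{\mathbf p}=-(X^T-\lambda)\mathbf p$. This is $\dot R=[X,R]$. Where the first row of $R$ vanishes, one normalises another component of $\mathbf q$.

**Theorem 1.** Let $n\ge1$ and let $f$ be admissible. Choose either row of the table and put $t_j=s_j/\epsilon^2$.

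| Case | $(\theta_1,\theta_3)$ | $1/\epsilon$ | $Z'$ | $Z''$ |
|---|---|---|---|---|
| I | $(a,-b)$ | $n$ | $Z_n^{a+1,b}$ | $Z_n^{a,b+1}$ |
| II (if $a,b>0$) | $(-b,a)$ | $n+a+b$ | $Z_{n+1}^{a,b-1}$ | $Z_{n+1}^{a-1,b}$ |

Then (3) has a real-analytic solution on the whole chamber, with each $R_j$ traceless of rank one, such that
$$\vartheta_j\log Z_n^{a,b}=H_j,\qquad \vartheta_j\log Z'=H_j+(R_j)_{11},\qquad \vartheta_j\log Z''=H_j-(R_j)_{33}.\tag{5}$$

The proof constructs the solution explicitly from moments. It also applies to complex-valued $f$, as allowed in [WW], wherever the five determinants used in §2.4 are nonzero.

Let $J=\operatorname{antidiag}(1,-1,1)$ and $\bar R=-JR^TJ$. Let $h_j$ be the function $H_j$ for the $2N$ matrices $(R_1,\dots,R_N,\bar R_1,\dots,\bar R_N)$ at times $(t,-t)$, with $\theta_3=-\theta_1=a+1$.

**Theorem 2.** Let $m\ge2$ and $a>-1$. Let $f$ be even and admissible, with positive jump points $s_1,\dots,s_N$. Put $\epsilon=1/(m+2a+1)$ and $t_j=s_j/\epsilon^2$. There is a real-analytic, traceless, rank-one solution of $\vartheta_jR_i=[\nabla_ih_j,R_i]$ with
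$$\vartheta_j\log\mathcal B_m^a=h_j+\tfrac12\big((R_j)_{11}-(R_j)_{33}\big).$$
For $N=1$, put $\kappa=q_1p_1+2q_2p_2$. Then $s\frac{d}{ds}\log\mathcal B_m^a=h-\kappa/2$, where
$$h=\tfrac12\kappa^2+(a+1)\kappa+(1+\epsilon\kappa)(q_2p_1-q_1^2p_1-q_1q_2p_2)-t(1-\epsilon q_1)(p_2+\epsilon p_1).\tag{6}$$

To state the limit, define for $x>0$ and $\delta>\max(0,-a)$
$$\phi^{a,b}(x)=\sum_{j\ge0}\frac{(-1)^jx^{a+j}}{j!\,\Gamma(a+j+1)\Gamma(a+b+j+1)},\qquad
\phi^{a,b}(-x)=\int_{\operatorname{Re}\mu=\delta}\frac{\Gamma(\mu)\Gamma(\mu+a)}{\Gamma(b+1-\mu)}x^{-\mu}\frac{d\mu}{2\pi i}.$$
The kernel of the Meijer-G field of [BGS3], with the second species placed on the negative axis, is
$$K_\infty(z,z')=\int_0^1\phi^{a,b}(\tau z)\,\phi^{b,a}(-\tau z')\,d\tau-\frac{\mathbf 1_{z<0<z'}}{z'-z}.$$
If $f=1$ outside a bounded set, put
$$Z_\infty^{a,b}[f]=\sum_{k\ge0}\frac1{k!}\int_{\mathbb R^k}\det\big(K_\infty(z_i,z_l)\big)\prod_i(f(z_i)-1)\,dz.\tag{7}$$

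**Theorem 3.** Let $f\ge0$ equal $1$ outside a bounded set, and let $n\to\infty$ with $t$ fixed.

(a) $Z_n^{a,b}$ converges to the series (7) with jumps at $t_1,\dots,t_N$, and this series is positive. The $R_j$ of Theorem 1 converge locally uniformly to a solution of (3) with $\epsilon=0$, and (5) holds for the limits. The same is true in Theorem 2 as $m\to\infty$.

(b) For every $a>-1$ and $t>0$,
$$\lim_{m\to\infty}\mathbb P\big(\tfrac12m^4\rho_{\min}>t\big)=\mathcal F_a(t):=Z_\infty^{a,a+1}[\mathbf 1_{|z|>t}]^{1/2}.$$
The function $\mathcal F_a$ decreases from $1$ to $0$, and $t\frac d{dt}\log\mathcal F_a=h-\kappa/2$ along a trajectory of (6) with $\epsilon=0$.

Section 4.2 expresses the limiting solution explicitly through the series (7).

Finally, let $\mathcal J_k^{\alpha,\beta}(s)=\mathbb E\exp(-s\sum_i\lambda_i^{-1})$ for the Jacobi density proportional to $\Delta(\lambda)^2\prod\lambda_i^\alpha(1-\lambda_i)^\beta$ on $(0,1)^k$. This is known to be a Painlevé V tau function [FW, CD].

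**Theorem 4.** For $a=-1/2$,
$$\mathbb P(x_{\min}>s)=\begin{cases}\mathcal J_k^{-1/2,\,1/2}(s)\,\mathcal J_k^{1/2,\,-1/2}(s),&m=2k,\\ \mathcal J_{k+1}^{-1/2,\,-1/2}(s)\,\mathcal J_k^{1/2,\,1/2}(s),&m=2k+1.\end{cases}$$
As $t\to\infty$,
$$\mathcal F_{-1/2}(t)=(2/3)^{1/12}e^{\zeta'(-1)}\,(t/2)^{-1/36}\exp\Big(-\tfrac94(t/2)^{2/3}+O(t^{-1/3})\Big).$$

**Sources of the method.** The matrix $Y$ below is the Riemann–Hilbert matrix of [BGS1, BGS2]. The residue formula for $H_j$ is that of Jimbo, Miwa and Ueno [JMU]. The use of opposite triangular normalisations at $0$ and $\infty$ to obtain polynomial Hamiltonians comes from work of Tsuda and Mano on Fuchsian systems [Ts, MT].

## 2. Proof of Theorem 1

Put $w_1(x)=f(x)x^ae^{-x}$ and $w_2(y)=f(-y)y^be^{-y}$ on $(0,\infty)$, and
$$\langle P,Q\rangle=\iint\frac{P(x)Q(y)}{x+y}w_1(x)w_2(y)\,dx\,dy,\qquad M_{kl}=\langle x^k,y^l\rangle,\qquad \eta_l=\int y^lw_2\,dy.$$
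For $k$ variables $x$ and $l$ variables $y$, let
$$D_{k,l}^{a,b}=\frac1{k!\,l!}\int\frac{\Delta(x)^2\Delta(y)^2}{\prod(x_i+y_j)}\prod w_1(x_i)\prod w_2(y_j)\,dx\,dy>0.$$
The identities of Andréief and Cauchy give $D:=D_{n,n}^{a,b}=\det(M_{kl})_{0\le k,l<n}$. Replacing the last row by $(\eta_l)$ gives $\pm D_{n-1,n}^{a,b}$; here one uses Cauchy's determinant with one $x_i$ sent to infinity. The ratio $Z_n^{a,b}/D$ does not depend on $s$.

A star denotes the exchange $w_1\leftrightarrow w_2$. We write $\partial_j=\partial/\partial s_j$, so that $\vartheta_j=s_j\partial_j$. The matrix units are $E_{kl}$ and the standard basis vectors are $e_k$.

### 2.1 A triangular system

Let
$$T(z)=\begin{pmatrix}1&g_1&g_3\\0&1&g_2\\0&0&1\end{pmatrix},\quad g_1=\int\frac{w_1\,dx}{x-z},\quad g_2=\int\frac{w_2\,dy}{y+z},\quad g_3=\iint\frac{w_1w_2\,dx\,dy}{(x+y)(y+z)}.$$
Partial fractions give $g_1g_2-g_3=g_3^*(-z)$. Hence $T(z)JT^*(-z)^T=J$.

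Let $\mathcal D=z\partial_z+\sum_j\vartheta_j$ and $\pi_0=\int w_1$. Rescaling the integration variables gives
$$\mathcal Dg_1=(a-z)g_1-\pi_0,\qquad \mathcal Dg_2=(b+z)g_2-\eta_0,\qquad \mathcal Dg_3=(a+b)g_3-\pi_0g_2.$$
With $\Theta(z)=\operatorname{diag}(a,z,-b)$, this is the first of the identities
$$\mathcal DT+T\Theta=(\Theta-\pi_0E_{12}-\eta_0E_{23})T,\qquad \partial_jT=-\frac{R_j^0}{z-s_j}T.\tag{8}$$
The second follows by direct differentiation. In it, with $\gamma_j=f(s_j-)-f(s_j+)$,
$$R_j^0=\begin{cases}\omega_j\,e_1\,(0,1,-g_2(s_j)),\quad \omega_j=\gamma_js_j^ae^{-s_j},& s_j>0,\\ -\omega_j\,(g_1(s_j),1,0)^Te_3^T,\quad \omega_j=\gamma_j|s_j|^be^{s_j},& s_j<0.\end{cases}$$
Each $R_j^0$ is strictly upper triangular of rank one. By (8),
$$L^0:=(zT'+T\Theta)T^{-1}=\Theta-\pi_0E_{12}-\eta_0E_{23}+\sum_j\frac{s_jR_j^0}{z-s_j}.$$

### 2.2 The matrix $Y$

Expansions at infinity are taken along the imaginary axis. They may be differentiated in $z$ and $s$.

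Given a polynomial $P$ and a constant $c$, define a row $r$ by
$$r_1=P,\qquad r_2=c+\int\frac{Pw_1\,dx}{x-z},\qquad r_3=\int\frac{r_2(-y)w_2(y)\,dy}{y+z}\sim\sum_{l\ge0}\frac{(-1)^l(c\eta_l+\langle P,y^l\rangle)}{z^{l+1}}.\tag{9}$$
Polynomial division shows that $rT^{-1}$ is polynomial. Conversely, suppose $rT^{-1}$ is polynomial, $r_2\to c$ and $r_3\to0$. Then $r$ has the form (9), as one sees by subtracting the row built from $(r_1,c)$.

Since $D\ne0$, we can define three rows by the following conditions for $0\le l<n$:

1. $c=0$, $P$ is monic of degree $n$, and $\langle P,y^l\rangle=0$.
2. $c=1$, $\deg P<n$, and $\langle P,y^l\rangle=-\eta_l$.
3. $c=0$, $\deg P<n$, and $\langle P,y^l\rangle=(-1)^{n-1}\delta_{l,n-1}$.

They form a matrix
$$Y=GT\sim(I+Y_1/z+\cdots)\operatorname{diag}(z^n,1,z^{-n})$$
with $G$ polynomial. The polynomial $\det G$ tends to $1$, so it equals $1$. Likewise $Y(z)JY^*(-z)^T$ is a polynomial with a limit at infinity, so
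$$Y(z)JY^*(-z)^T=J':=\operatorname{antidiag}((-1)^n,-1,(-1)^n).\tag{10}$$

Put $\tilde R_j=G(s_j)R_j^0G(s_j)^{-1}$. By (8), $(\mathcal DY+Y\Theta)Y^{-1}$ is polynomial, and $(\partial_jY)Y^{-1}$ is rational with one simple pole. Their behaviour at infinity gives
$$\mathcal DY+Y\Theta=(zE_{22}+\tilde V)Y,\qquad \partial_jY=-\frac{\tilde R_j}{z-s_j}Y,\tag{11}$$
where
$$\tilde V=\operatorname{diag}(a+n,0,-b-n)+[Y_1,E_{22}].\tag{12}$$
Consequently
$$L:=(zY'+Y\Theta)Y^{-1}=zE_{22}+\tilde V+\sum_j\frac{s_j\tilde R_j}{z-s_j}=zG'G^{-1}+GL^0G^{-1}.\tag{13}$$
Differentiating (10) and using $\Theta(z)J+J\Theta^*(-z)=0$ gives
$$L(z)J'+J'L^*(-z)^T=0.\tag{14}$$

### 2.3 The tau function

We claim that
$$\partial_j\log D=\operatorname*{Res}_{z=s_j}\frac{\operatorname{tr}L(z)^2}{2z^2}.\tag{15}$$
By (14), exchanging the species reduces the claim to the case $s_j<0$. Since $\operatorname{tr}(L^0)^2=\operatorname{tr}\Theta^2$ has no pole, the last form in (13) shows that the residue is $\operatorname{tr}\big(G^{-1}G'(s_j)R_j^0\big)$.

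Let $\Pi(x,y)=\sum_{k,l<n}(M^{-1})_{lk}x^ky^l$. Jacobi's formula gives
$$\partial_j\log D=\omega_j\int\frac{\Pi(x,-s_j)w_1(x)}{x-s_j}\,dx.$$
Consider the row
$$r(z)=\frac{e_3^T\big(G(s_j)^{-1}G(z)-I\big)}{z-s_j}\,T(z).$$
It has $\deg r_1<n$, $r_2=O(1/z)$ and $r_3=-(z-s_j)^{-1}+O(z^{-n-1})$. So it has the form (9) with $c=0$ and $\langle r_1,y^l\rangle=-(-s_j)^l$ for $l<n$. This means $r_1=-\Pi(\cdot,-s_j)$. Therefore
$$\partial_j\log D=-\omega_jr_2(s_j)=-\omega_j\,e_3^TG^{-1}G'(s_j)\,(g_1(s_j),1,0)^T=\operatorname{tr}\big(G^{-1}G'(s_j)R_j^0\big),$$
which proves (15).

### 2.4 A gauge that removes the auxiliary unknowns

Put $\Phi=G(0)$ in Case I and $\Phi=Y(0)J$ in Case II. In Case II the integrals in $T(0)$ converge, and (8) holds at $z=0$ with $z\partial_z$ omitted. Thus $L(0)Y(0)=Y(0)\Theta(0)$ in that case.

In both cases $\Phi^{-1}L(0)\Phi$ is therefore upper triangular with diagonal $(\theta_1,0,\theta_3)$. By (8) and (11),
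$$\vartheta_j\Phi=\tilde R_j\Phi+\Phi N_j,\tag{16}$$
where $N_j=-R_j^0$ in Case I and $N_j=0$ in Case II.

Apply Cramer's rule to the first two rows of $Y$. In Case II use $r_3(0)=c\eta_{-1}+\langle P,y^{-1}\rangle$. Up to signs, the result is
$$(\Phi_{11},\Phi_{21})=\begin{cases}D^{-1}\big(D_{n,n}^{a+1,b},\ D_{n-1,n}^{a+1,b}\big)&\text{in Case I},\\ D^{-1}\big(D_{n+1,n+1}^{a,b-1},\ D_{n,n+1}^{a,b-1}\big)&\text{in Case II}.\end{cases}\tag{17}$$
By (10), $(\Phi^{-1})_{33}=\pm\Phi^*_{11}$ and $(\Phi^{-1})_{32}=\pm\Phi^*_{21}$. All four entries are nonzero. Admissibility is used only to ensure that $D$ and these four numerators do not vanish.

Since $\Phi_{11}$ and $(\Phi^{-1})_{33}$ are nonzero, we can factor $\Phi=C^{-1}W$ with $C$ lower and $W$ upper triangular. The other two entries show that $(C^{-1})_{21}$ and $C_{32}$ are nonzero. We may therefore fix the diagonal freedom in $C$ uniquely by
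$$Ce_2=u/\epsilon,\qquad e_2^TC^{-1}=-v^T/\epsilon.\tag{18}$$
Define
$$R_j=C\tilde R_jC^{-1}.$$
These matrices are real-analytic in $s$, traceless and of rank one.

We claim that $C\tilde VC^{-1}=V$. The matrix $CL(0)C^{-1}=C\tilde VC^{-1}-S$ is upper triangular with diagonal $(\theta_1,0,\theta_3)$. This gives the entries on and below the diagonal. By (12) and (18), the first row of $C\tilde VC^{-1}-(a+n)I$ is a multiple of $v^T$, and the last column of $C\tilde VC^{-1}+(b+n)I$ is a multiple of $u$. Since
$$\theta_1-a-n=-1/\epsilon,\qquad \theta_3+b+n=1/\epsilon,$$
this gives the three remaining entries. Hence
$$CL(z)C^{-1}=-\epsilon^{-2}z\,uv^T+V+\sum_j\frac{s_jR_j}{z-s_j}.\tag{19}$$

Substituting (19) in (15), and using $R_j^2=0$, gives $\vartheta_j\log D=H_j$. From (16) and triangularity,
$$\vartheta_j\log\Phi_{11}=(R_j)_{11},\qquad \vartheta_j\log(\Phi^{-1})_{33}=-(R_j)_{33}.$$
Together with (17), this proves (5).

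### 2.5 The flows

The matrix $\Gamma_j=(\vartheta_jC)C^{-1}$ is lower triangular. By (16), $\vartheta_jW=(\Gamma_j+R_j)W+WN_j$, so $\Gamma_j+R_j$ is upper triangular. By (18), $\Gamma_ju=0$ and $v^T\Gamma_j=0$. Therefore
$$\Gamma_j=-\sum_{k>l}(R_j)_{kl}E_{kl}-\epsilon(R_j)_{21}E_{11}+\epsilon(R_j)_{32}E_{33}.\tag{20}$$
Write (11) for $CY$, cross-differentiate, and take residues at $z=s_i$. With a dot denoting $\sum_j\vartheta_j$, we get
$$\vartheta_jR_i=\Big[\Gamma_j+\frac{t_j}{t_j-t_i}R_j,\ R_i\Big]\quad(i\ne j),\qquad \dot R_i=[A_i,R_i],\tag{21}$$
where $A_i=-t_iuv^T+V+\sum_j\Gamma_j$.

Comparing (20) with the definition of $V$ gives
$$\operatorname{tr}(R_j\,dV)=\operatorname{tr}\big((R_j+\Gamma_j)\,dS\big).$$
Hence $\nabla_iH_j=\Gamma_j+\frac{t_j}{t_j-t_i}R_j$ for $i\neq j$. Also,
$$\mathsf H:=\sum_jH_j=-\sum_jt_jv^TR_ju+\operatorname{tr}(SV)-\sum_{i<j}\operatorname{tr}(R_iR_j)\tag{22}$$
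has $\nabla_i\mathsf H=A_i+R_i$. So (21) gives (3) for $i\ne j$, and it gives the sum of (3) over $j$. The case $i=j$ follows by subtraction. ∎

## 3. Proof of Theorem 2

Apply Case II with both exponents equal to $a+1$, with $n=m-1$, and with jumps at $\pm s_j$. Let $\bar\jmath$ be the index of $-s_j$. Then $\epsilon=1/(m+2a+1)$, $Y^*=Y$, and $Z''=(\mathcal B_m^a)^2$ by (1).

At $z=0$, (10) reads $\Phi J\Phi^T=J'$. Hence
$$J_1:=CJ'C^T=WJW^T.$$
The first expression vanishes above the antidiagonal and the second below it. Since $J_1$ is symmetric and $C_{22}=1$, we have $J_1=\operatorname{antidiag}(\lambda,-1,\lambda)$ for some $\lambda$.

Insert (19) in (14). The coefficient of $z$ shows that $J_1v=(0,\epsilon,\lambda)^T$ is a multiple of $u$. So $\lambda=1$ and $J_1=J$. The residues then give $R_{\bar\jmath}=\bar R_j$.

The bar map preserves the trace form, and one checks entrywise that
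$$\overline{uv^T}=-uv^T,\qquad \overline{V(S)}=V(\bar S).$$
So at times $(t,-t)$ the involution $(R_i,R_{\bar\imath})\mapsto(\overline{R_{\bar\imath}},\overline{R_i})$, applied for all $i$, exchanges $H_j$ and $H_{\bar\jmath}$.

Moving $s_j$ and $-s_j$ together is the flow of the invariant function $H_j+H_{\bar\jmath}$. Its restriction to the fixed set is $2h_j$. By invariance and the chain rule, the gradient of this restriction with respect to $R_i$ is $2\nabla_i(H_j+H_{\bar\jmath})$. Thus the flow is $\vartheta_jR_i=[\nabla_ih_j,R_i]$. Finally, (5) gives
$$2\vartheta_j\log\mathcal B_m^a=2h_j-(R_j)_{33}-(\bar R_j)_{33}=2h_j+(R_j)_{11}-(R_j)_{33}.$$

For $N=1$, put $d=R_{11}-R_{33}$, $g=R_{21}+R_{32}$ and $g'=R_{12}+R_{23}$. Then
$$S=\begin{pmatrix}d&g'&0\\g&0&g'\\0&g&-d\end{pmatrix},\qquad \operatorname{tr}(RV)=d(d-a-1)+(1-\epsilon d)g+gg',$$
and $\operatorname{tr}(R\bar R)=\frac12\operatorname{tr}S^2=d^2+2gg'$. Therefore
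$$h=\tfrac12d^2-(a+1)d+(1-\epsilon d)g-t\,v^TRu.$$
In the chart (4) we have $d=-\kappa$, and this is (6). ∎

## 4. Proof of Theorem 3

### 4.1 Convergence of the tau functions

We need convergence with derivatives, so we derive the kernel limit of [BGS3] together with uniform bounds.

Let $\nu=a+b+1$. For $f=1$ the moments are $M_{jl}=\Gamma(a+j+1)\Gamma(b+l+1)/(\nu+j+l)$. With this $M$, put
$$\mathsf k(x,y)=\sum_{j,l<n}(M^{-1})_{lj}x^{a+j}y^{b+l},\qquad \mathsf w(x,y)=\frac{e^{-x-y}}{x+y},\qquad \mathsf e(x)=e^{-x}.$$
By the Eynard–Mehta theorem [EM, BGS1], the points $x_i,-y_i$ form a determinantal process with kernel
$$K=\begin{pmatrix}\mathsf{kw}&\mathsf k\\ \mathsf{wkw}-\mathsf w&\mathsf{wk}\end{pmatrix}.$$
The blocks refer to the positive and negative half-lines, and products are compositions of kernels. So $Z_n^{a,b}$ is the series (7) with kernel $K$.

Define $c_j$ by
$$\chi(\mu):=\prod_{l=0}^{n-1}\frac{\mu-b-1-l}{\mu+a+l}=1-\sum_{j=0}^{n-1}\frac{c_j}{\mu+a+j},\qquad c_j=\frac{(-1)^{n-1-j}\,\Gamma(n+\nu+j)}{j!\,\Gamma(\nu+j)\Gamma(n-j)}.$$
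The zeros of $\chi$ show that the matrix $\mathsf C=(1/(\nu+j+l))$ satisfies $\mathsf Cc=\mathbf 1$. With $\mathsf d=\operatorname{diag}(j+\nu/2)$ we have $\mathsf{dC}+\mathsf{Cd}=\mathbf 1\mathbf 1^T$. Hence $(\mathsf C^{-1})_{jl}=c_jc_l/(\nu+j+l)$.

Put $P(x)=\sum_jc_jx^{a+j}/\Gamma(a+j+1)$, and define $Q$ likewise with $b$ in place of $a$. Then
$$\mathsf k(x,y)=\int_0^1P(\tau x)Q(\tau y)\,d\tau,\qquad \mathsf{ke}=P,\qquad \mathsf{ek}=Q.$$

The operation $\mathcal EA(z,z')=\partial_\tau[\tau A(\tau z,\tau z')]_{\tau=1}$ is a derivation for composition. We have $\mathcal E\mathsf k=P\otimes Q$ and $\mathcal E\mathsf w=-\mathsf e\otimes\mathsf e$. It follows that $\mathcal EK=\phi\otimes\psi$, where in block form
$$\phi=(P,\ \mathsf wP-\mathsf e),\qquad \psi=(Q\mathsf w-\mathsf e,\ Q).$$

Choose $\delta>\max(0,-a)$ and $\delta'>\max(0,-b)$ with $\delta+\delta'<1$. Since $x+y\ge x^{1-\delta}y^\delta$, we have $\int \mathsf w(x,y)x^{a+j}dx=O(y^{-\delta})$. Similarly $\int \mathsf w(x,y)y^{b+l}dy=O(x^{-\delta'})$. So as $\tau\to0$, only the term $-\mathsf w$ survives in $\tau K(\tau z,\tau z')$. Integrating in $\tau$ gives
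$$K(z,z')=\int_0^1\phi(\tau z)\psi(\tau z')\,d\tau-\frac{\mathbf 1_{z<0<z'}}{z'-z}.\tag{23}$$

Now put $\phi_n(z)=(-1)^{n-1}n^{a-b-1}\phi(z/n^2)$, and let $x$ lie in a bounded part of the sector $|\arg x|\le\pi/4$. The formula for $c_j$ gives
$$|c_j|\le \frac{C^{j+1}n^{\nu+2j}}{j!\,\Gamma(\nu+j)}.$$
So $\phi_n(x)\to\phi^{a,b}(x)$ and $|\phi_n(x)|\le C|x|^a$.

The Mellin transform of $\mathsf e-\mathsf wP$ is
$$\Gamma(\mu)\chi(\mu)=(-1)^n\frac{\Gamma(\mu)\Gamma(\mu+a)}{\Gamma(b+1-\mu)}\cdot\frac{\Gamma(n+b+1-\mu)}{\Gamma(n+a+\mu)}.$$
By Stirling's formula, the last ratio is asymptotic to $n^{b+1-a-2\mu}$. On $\operatorname{Re}\mu=\delta$ its modulus is at most $Cn^{b+1-a-2\delta}(1+|\mu|)^C$. The first ratio decays like $e^{-\pi|\operatorname{Im}\mu|/2}$ up to a power. Mellin inversion and dominated convergence give $\phi_n(-x)\to\phi^{a,b}(-x)$ and $|\phi_n(-x)|\le C|x|^{-\delta}$. The same arguments apply to $\psi$.

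Thus $n^{-2}K(z/n^2,z'/n^2)\to K_\infty(z,z')$ on the sectors around the two half-axes. On bounded parts of these sectors, the rescaled kernel is bounded by $C\ell(z)\ell'(z')$, where
$$\ell(x)=|x|^a,\quad \ell(-x)=|x|^{-\delta},\quad \ell'(x)=|x|^{\delta-1},\quad \ell'(-x)=|x|^b.$$
This bound includes the singular term in (23). The product $\ell\ell'$ is integrable at $0$.

After rescaling, integration against $f-1$ is $\sum_j\gamma_j\int_0^{t_j}$, which makes sense for $t_j$ in the sectors. By Hadamard's inequality, the $k$th term of the series is at most $C^kk^{k/2}/k!$. Therefore the tau function with jumps $t_j/n^2$ converges to (7) locally uniformly, as a holomorphic function of $t$. Because $n\epsilon\to1$, the functions $Z_n^{a,b},Z',Z''$ with jumps $\epsilon^2t_j$ converge together with all their derivatives.

For positivity, consider $r\mapsto Z_\infty^{a,b}[\mathbf 1_{|z|>r}]$. It is nonnegative, nonincreasing and analytic, and it tends to $1$ as $r\to0$. So it never vanishes. For large $r$ we have $f\ge\mathbf 1_{|z|>r}$, so it is a lower bound for $Z_\infty^{a,b}[f]$.

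### 4.2 Convergence of the $R_j$

By (5) and §4.1, the $H_j$ and the diagonal entries of the $R_j$ converge locally uniformly with all derivatives. In particular $V_{12},V_{23}\to1$. It remains to control the other entries.

**Step 1: a formula for $\dot H_j$.** Let $\{\,,\}$ be the Poisson bracket. By (2), (3) and (22),
$$\dot H_j=-t_jv^TR_ju+\{H_j,\mathsf H\},\qquad \vartheta_j\mathsf H=-t_jv^TR_ju-\{H_j,\mathsf H\}.$$
The left sides agree by (5). Hence $\dot H_j=-t_jv^TR_ju$.

**Step 2: the $A_j$ are bounded.** By (20),
$$A_j=-t_juv^T+\begin{pmatrix}\theta_1+S_{11}-\epsilon S_{21}&V_{12}&0\\0&S_{22}&V_{23}\\0&0&\theta_3+S_{33}+\epsilon S_{32}\end{pmatrix}.$$
Write $R=R_j$. From $\dot R=[A_j,R]$,
$$\dot R_{11}=V_{12}R_{21}+t_j(Ru)_1,\qquad \dot R_{33}=-V_{23}R_{32}-t_j(v^TR)_3.\tag{24}$$
Since $R$ has rank one,
$$R_{11}(Ru)_2=R_{21}(Ru)_1,\qquad R_{33}(v^TR)_2=R_{32}(v^TR)_3.$$
Combining these with Step 1 and (24) gives
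$$(\dot R_{11}-V_{12}R_{21})(R_{11}-\epsilon R_{21})=-R_{11}\dot H_j,$$
$$(\dot R_{33}+V_{23}R_{32})(R_{33}+\epsilon R_{32})=R_{33}\dot H_j.$$
Multiplied by $\epsilon$, these are quadratic equations for $\epsilon R_{21}$ and $\epsilon R_{32}$. Their coefficients are locally bounded and their leading coefficients tend to $1$. So $\epsilon R_{21}$ and $\epsilon R_{32}$ are locally bounded uniformly in $n$, and
$$A_j=(\text{bounded diagonal matrix})+E_{12}+E_{23}-t_jE_{31}+o(1).\tag{25}$$

**Step 3: a non-vanishing property.** Along a ray in the chamber, let $A$ have the form (25) without the error term. Suppose $R=\mathbf q\mathbf p^T\ne0$, with $\dot{\mathbf q}=A\mathbf q$ and $\dot{\mathbf p}=-A^T\mathbf p$. Then no entry of $R$ vanishes on an interval. Otherwise one component of $\mathbf q$ or $\mathbf p$ would vanish on a subinterval, and the cyclic form of $A$ would force the other two components to vanish there.

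**Step 4: the $R_j$ are bounded.** Suppose $\|R_j(t^{(n)})\|\to\infty$ along a subsequence, with $t^{(n)}$ converging in the chamber. On the segments $e^\tau t^{(n)}$, $0\le\tau\le1$, write
$$R_j/\|R_j(t^{(n)})\|=\mathbf q\mathbf p^T,\qquad \dot{\mathbf q}=A_j\mathbf q,\qquad \dot{\mathbf p}=-A_j^T\mathbf p,$$
with unit initial vectors. By (25), along a further subsequence $A_j$ converges weak-$*$ in $L^\infty$ and $\mathbf q,\mathbf p$ converge uniformly. The limit is a nonzero solution as in Step 3. Its $(1,1)$ entry vanishes identically, because $(R_j)_{11}$ is bounded. This is a contradiction.

**Step 5: the limit.** By (3) and Step 4, the $R_j$ are locally equicontinuous. Every subsequential limit satisfies (3) and (5) with $\epsilon=0$, and has rank at most one. Its diagonal is determined by (5). Step 1 and (24) give
$$R_{13}=-\dot H_j/t_j,\qquad R_{21}=\dot R_{11}+\dot H_j,\qquad R_{32}=\dot H_j-\dot R_{33}.$$
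If $R_{11}\equiv0$ on a ray, then $R\equiv0$ there by Step 3. Otherwise Step 3 shows that the remaining entries are given on a dense subset of the ray by
$$R_{12}=R_{11}R_{22}/R_{21},\qquad R_{23}=R_{22}R_{33}/R_{32},\qquad R_{31}=R_{11}R_{33}/R_{13}.$$
So the limit is unique and the whole sequence converges. Restricting to times $(t,-t)$ gives the statement for Theorem 2. This proves (a).

### 4.3 The smallest eigenvalue

By (1) and §4.1, $\mathbb P(m^2x_{\min}>t)\to\mathcal F_a(t)$. The limit is continuous and positive, and $\mathcal F_a(0+)=1$. By homogeneity, $\sum x_i$ has a gamma distribution with shape $m(m+2a+1)/2$. Thus $2m^{-2}\sum x_i\to1$ in probability, which gives the limit for $\rho_{\min}$. The differential formula follows from (a).

It remains to show that $\mathcal F_a(\infty)=0$. In the ordered variables $\log x_i$, the Bures–Hall density is log-concave. By Prékopa's theorem that marginals of log-concave functions are log-concave, $\log\mathbb P(x_{\min}>e^\xi)$ is concave in $\xi$. So $\log\mathcal F_a(e^\xi)$ is concave and nonincreasing. Hence either $\mathcal F_a(\infty)=0$ or $\mathcal F_a\equiv1$.

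In the second case, monotonicity in $f$ gives $Z_\infty^{a,a+1}[1-\lambda\mathbf 1_{(0,t)}]=1$ for all $t>0$ and $\lambda\in[0,1]$. The coefficient of $\lambda$ gives $K_\infty(x,x)=0$ for all $x>0$. But
$$\big(xK_\infty(x,x)\big)'=\phi^{a,a+1}(x)\,\phi^{a+1,a}(-x)$$
is a product of two nonzero analytic functions. So the second case cannot occur. ∎

## 5. Proof of Theorem 4

We use the Gaussian representation of the Bures weight (see [OSZ]). For a positive matrix $X$ with eigenvalues $x_i$, integration over $m\times m$ Hermitian matrices $H$ gives
$$\int e^{-\operatorname{tr}XH^2}dH\propto\prod_ix_i^{-1/2}\prod_{i<j}(x_i+x_j)^{-1}.$$
Shifting $X$ by $sI$ and integrating it out, we obtain
$$\mathbb P(x_{\min}>s)\propto\int dH\int_{X>sI}e^{-\operatorname{tr}X(I+H^2)}dX\propto\int\frac{e^{-s\operatorname{tr}(I+H^2)}}{\det(I+H^2)^m}\,dH,$$
with constants independent of $s$.

The last integral is proportional to the $m\times m$ Hankel determinant of the even weight $(1+\xi^2)^{-m}e^{-s(1+\xi^2)}$. Its odd moments vanish, so it splits into blocks of sizes $k_1=\lceil m/2\rceil$ and $k_2=\lfloor m/2\rfloor$. Write each block as a multiple integral and substitute $\lambda=1/(1+\xi^2)$. The blocks become Jacobi integrals with
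$$(\alpha,\beta)=(m-2k_1+\tfrac12,\,-\tfrac12)\quad\text{and}\quad(m-2k_2-\tfrac12,\,\tfrac12).$$
Normalising at $s=0$ proves the factorisation.

For $\alpha,\beta\ge-\frac12$, the limit $\Lambda_\alpha(t)=\lim_k\mathcal J_k^{\alpha,\beta}(t/k^2)$ exists locally uniformly and does not depend on $\beta$. Indeed, the points $k^2\lambda_i$ converge to the classical Bessel process, which depends only on $\alpha$. The one-point density of the $\lambda_i$ is at most $Ck(\lambda(1-\lambda))^{-1/2}$, by [Sz, Theorem 7.32.2]. So the points with $k^2\lambda_i>r$ contribute $O(r^{-1/2})$ in mean to $\sum(k^2\lambda_i)^{-1}$, uniformly in $k$. See [ABKSW] for this convergence for all $\alpha,\beta>-1$, and for the Painlevé III′ description of $\Lambda_\alpha$. It follows that
$$\mathcal F_{-1/2}(t)=\Lambda_{-1/2}(t/4)\,\Lambda_{1/2}(t/4).\tag{26}$$

To identify $\Lambda_\alpha$, take the Cauchy–Laguerre model with $(a,b)=(0,\alpha)$ and $f=1-\mathbf 1_{(0,s)}$. Since $e^{-x-y}/(x+y)=\int_1^\infty e^{-\tau(x+y)}d\tau$,
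$$\langle(x-s)^j,y^l\rangle=j!\,\Gamma(\alpha+l+1)\int_0^1\lambda^{j+l+\alpha}e^{-s/\lambda}\,d\lambda.$$
So $Z_n^{0,\alpha}=\mathcal J_n^{\alpha,0}(s)$. By Theorem 3, $\Lambda_\alpha(t)$ is the Fredholm determinant of $K_\infty$ on $(0,t)$. For these parameters, the restriction of $K_\infty$ to the positive axis is the Meijer-G kernel of [CLM] with $r=2$, $q=0$ and $(\nu_1,\nu_2)=(\alpha,0)$. Theorem 1.1 of [CLM], with the coefficients recalled there, states in this case that
$$\Lambda_\alpha(t)=\frac{G_{\rm B}(1+\alpha)\,(2t)^{1/36-\alpha^2/6}}{(2\pi)^{\alpha/2}\,3^{1/24}\,e^{\zeta'(-1)}}\exp\Big(-\tfrac98(2t)^{2/3}+\tfrac32\alpha(2t)^{1/3}+O(t^{-1/3})\Big),$$
where $G_{\rm B}$ is Barnes' function. Insert this in (26) and use $G_{\rm B}(\frac12)G_{\rm B}(\frac32)=2^{1/12}e^{3\zeta'(-1)}$. ∎
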